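# Repeated Quantum Error Correction at Full Distance in a Surface Code with Arbitrary Leakage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superconducting qubits leak out of their computational subspace, and a leaked qubit can corrupt its gate partners or pass the leakage on. A 17-qubit surface code experiment reached a logical error of 3% per cycle only after discarding the runs in which leakage was detected [1]. Here, we construct a cycle that provably keeps the full code distance $d$ without discarding runs, whatever a leaked qubit does in its gates. The cycle uses $2d^2$ qubits on a square lattice, and for $d=3$ it fits the 17 qubits and 24 couplers of that experiment. A matching decoder corrects any $(d-1)/2$ faults, even if each corrupts its entire causal future. With three-state readout, it corrects any $d-1$ detected leaks that stay on their own qubits. To our knowledge, earlier circuits with this qubit count keep the distance only for restricted forms of leakage. The cost is a longer cycle. Our results are analytical, and we report no measured or simulated error rates.

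---

The distance-$d$ surface code corrects $(d-1)/2$ faults, provided that its stabilizer circuits do not turn one fault into several harmful errors [2]. Krinner *et al.* operated the distance-three code repeatedly on 17 transmons [1]. They rejected 8% of the runs per cycle because of leakage, a rate that would leave about three runs in $10^4$ after 100 cycles. A distance-seven memory with active leakage removal has since reached 0.143% error per cycle [3], while some recent experiments still postselect [4].

Removing leakage once per cycle does not restore the distance. In Ref. [1], a leaked auxiliary qubit Z3 can apply $Z_2Z_3$, which one phase flip on qubit 1 completes to a logical operator. In general, leakage that depolarizes gate partners halves the distance [6–8]. Transmon gates also transport leakage between qubits [5].

Three kinds of circuit remedy are known.

- If gates on a leaked qubit are simply skipped, circuits that exchange data and auxiliary qubits tolerate about $d$ detected leaks [10–12]. For the rotated code, Liu *et al.* prove this with a most-likely-error decoder and obtain about $2d/3$ with matching [10].
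- If leakage depolarizes partners but never moves, the distance can be kept with a subsystem code of $3d^2$ data qubits plus auxiliary qubits [8]. An unrotated code with doubled auxiliary qubits, about $6d^2$ qubits in all, also keeps it [9].
- General leakage can be handled by teleporting qubits after every gate [13]. Applied directly to the standard cycle, this needs spare qubits and raises the two-qubit gate count from about $4d^2$ to $18d^2$.

We handle general leakage with $2d^2$ qubits, fewer than $7d^2$ nearest-neighbor gates per cycle, and a polynomial-time decoder.

## A Surface Code with Causally Separated Code Qubits

We distinguish the physical *transmons* from the $d^2$ *code qubits* $j=(r,c)$, where $1\le r,c\le d$ and $d\ge3$ is odd. Plaquette $(a,b)$ contains the code qubits with $r\in\{a,a+1\}$ and $c\in\{b,b+1\}$. The stabilizers $S_f$ are the plaquettes of

- Z type, with $a+b$ odd, $1\le a\le d-1$ and $0\le b\le d$;
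- X type, with $a+b$ even, $0\le a\le d$ and $1\le b\le d-1$.

The logical operators $Z_{\rm L}$ and $X_{\rm L}$ act on the first row and the first column. We divide each weight-four Z stabilizer into two vertical pairs and each weight-four X stabilizer into two horizontal pairs, called its *halves*. A weight-two stabilizer is a single half. This is the usual orientation for making correlated errors harmless [17].

A *wire* is the history of a transmon from a reset to its next readout. The *cone* of an operation consists of that operation and all those reached by following wires forward, changing wires freely at two-qubit gates. An *event* is any set of operations within one cone, and all of them may act arbitrarily (Methods). An ordinary fault is one event. So is a leak together with all the further leakage it causes. We call an event *non-multiplying* if it lies along a single forward path, as for a leak that may hop between transmons but never duplicates.

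To measure a Z stabilizer with halves $\{u,v\}$ and $\{u',v'\}$, we use three layers of CNOT gates.

1. Copy each code qubit in the Z basis onto its own transmon reset to $|0\rangle$, so that $|z\rangle\mapsto|z\rangle|z\rangle$. Either transmon may continue as the code qubit. The other is its *copy*.
2. On the copies, apply $u\to v$ and $u'\to v'$, where arrows point from control to target.
3. On the copies, apply $v\to v'$.

We then read out the copies $u,u',v$ in the X basis, with outcomes $\alpha,\alpha',\beta\in\{0,1\}$, and the copy $v'$ in the Z basis, with outcome $s$. The resulting operator on the code qubits is (Appendix A)

$$K=2^{-3/2}\,Z_u^{\alpha}\,Z_{u'}^{\alpha'}\,(Z_uZ_v)^{\beta}\,\Pi_f^{s},\qquad \Pi_f^s=\tfrac12\left[1+(-1)^sS_f\right].\tag{1}$$

This measures $S_f$ up to a known Pauli byproduct, which is tracked in software. For weight two, we apply only $u\to v$ to the copies and read out $u$ in X and $v$ in Z. For X stabilizers we exchange the two bases and reverse every CNOT.

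The circuit is the time reverse of Shor's cat-state measurement [14], without verification, and is related to ancilla decoding [15]. Two-qubit cat states have been used against a restricted form of leakage in Ref. [8]. Reversing time matters because copies of different code qubits meet only on their way to readout. No cone therefore reaches two code qubits.

## The Surface Code Cycle

We use a square lattice of $2d$ rows and $d$ columns. Code qubit $(r,c)$ has the two transmons in column $c$ and rows $2r-1$ and $2r$. These border the plaquette rows $r-1$ and $r$, respectively. We call a transmon odd or even according to the plaquette row it borders, and a stabilizer odd or even according to $a$. Stabilizers of the same type and parity are disjoint.

The **four-round cycle** starts with the code qubits on the odd transmons. It measures the odd Z, even Z, odd X and even X stabilizers, in that order. In each round every code qubit continues on its freshly reset transmon and leaves its copy behind. The copies for plaquette $(a,b)$ then lie in rows $2a,2a+1$ and columns $b,b+1$, so all gates join nearest neighbors.

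A copy that no stabilizer needs is read out alone in the conjugate basis, which amounts to one-bit teleportation [16]. As in other role-exchanging circuits [7,18], every transmon is reset regularly.

For $d=3$, the same stabilizer circuits fit the coupling graph of Ref. [1]. We use the transmon names of that work and number the code qubits row by row. Code qubits $1,\dots,9$ reside on D1, X1, D3, Z1, D5, Z4, D7, X4 and D9. The other eight transmons form a ring that receives the copies (Table I).

**Table I.** Four-round cycle on the 17-transmon device. The entry D2(2) means that D2 receives the copy of code qubit 2. Every copy gate and every dash is an existing coupler. The last column is explained in Methods.

| Round | Weight four, $u$–$v$–$v'$–$u'$ | Weight two, $u$–$v$ | Optional moves |
|---|---|---|---|
| 1 | X: D2(2)–X2(1)–D4(4)–Z2(5) | Z: D6(6)–X3(9) | 3 to Z3, 8 to D8 |
| 2 | Z: D6(6)–Z3(3)–D2(2)–X2(5) | X: D8(8)–Z2(7) | 9 to X3, 4 to D4 |
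| 3 | X: D8(8)–X3(9)–D6(6)–Z3(5) | Z: D4(4)–X2(1) | 7 to Z2, 2 to D2 |
| 4 | Z: D4(4)–Z2(7)–D8(8)–X3(5) | X: D2(2)–Z3(3) | 1 to X2, 6 to D6 |

If leakage does not multiply, a **two-round cycle** on the $2d\times d$ lattice suffices. We keep only the two Z rounds. Before the copy gates, we prepare the fresh transmons of each X stabilizer in the cat state $|0\cdots0\rangle+|1\cdots1\rangle$. We do this for the even X stabilizers in the first round and the odd ones in the second. The preparation starts with $v$ in $|+\rangle$ and applies $v\to v'$, followed by $v\to u$ and $v'\to u'$. For weight two, only $v\to u$ is applied. The X outcomes then follow from the recorded byproducts (Appendix B).

## Repeated Error Correction without Leakage Rejection

Each wire belongs to one code qubit, namely the one that it carries or whose copy it receives. We show in Appendices A and B that each event has an *owner* $j$. Up to stabilizers, the event causes X errors only in the row of $j$ and Z errors only in its column. An event confined to one wire is owned by the code qubit of that wire.

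We run $n$ cycles and choose $\tau$ such that every event and every wire lies within $\tau$ consecutive cycles. The choice $\tau=n$ is always allowed. A readout that reports leakage raises a *flag*. A flag raised in cycle $m$ on a wire of $j$ *covers* the events owned by $j$ that lie within cycles $m-\tau+1,\dots,m$. The decoder may use or ignore the flags.

**Result 1.** *Suppose that the matching decoder of Appendix D uses $\ell$ flags and that $t$ events are not covered by them. The logical qubit is recovered exactly whenever*

$$\ell+2t<d.\tag{2}$$

*This holds for arbitrary events in the four-round cycle, including Table I and the variants in Methods. It holds for non-multiplying events in the two-round cycle.*

With flags ignored, any $(d-1)/2$ events are corrected. With flags used, a leak that stays on its wire and is detected counts only once, so $d-1$ such leaks are corrected. A flag raised by leakage that has moved to another code qubit's wire adds to $\ell$ without covering the event. Equation (2) is the bound for erasures and errors in an ideal distance-$d$ code, so it cannot be improved.

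To bound the failure probability, we assign each event to a pair $(j,m)$, called a *hub*. Here $j$ is the owner, and cycles $m-\tau+1,\dots,m$ contain the event. Covered events are assigned to flagged hubs. An unflagged hub with an assigned event is *bad*.

**Result 2.** *In the setting of Result 1, suppose that for all disjoint sets of hubs $F$ and $U$, the probability that all of $F$ are flagged and all of $U$ are bad is at most $q^{|F|}p^{|U|}$. If $x=21(2\tau+1)(q+2\sqrt p)<1$, the logical error probability obeys*

$$E_{\rm L}\le \frac{n\,d\,x^{d}}{1-x}.\tag{3}$$

A threshold requires bounded $\tau$. One teleportation per code qubit and cycle guarantees $\tau=2$ for any leakage dynamics (Methods). There is then a positive threshold, with $2d^2+2d$ transmons, even if every independent fault corrupts its whole cone.

The causal separation on which the construction rests is also necessary (Appendix F).

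**Result 3.** *Suppose that a memory circuit holds its logical qubit, at some instant, in the above code on $d^2$ transmons. If the cone of one operation reaches two of these transmons at that instant, no decoder corrects every set of $(d-1)/2$ events.*

## Performance Assessment and Projection

In the schedule of Ref. [1], extended to distance $d$, $(d+1)/2$ events suffice to apply $Z_{\rm L}$. One acts on code qubit $(1,1)$, and the others act on the auxiliary wires of plaquettes $(1,2),(1,4),\dots,(1,d-1)$. To match Eq. (2), that schedule needs code distance at least $2d-1$. This takes about $8d^2$ transmons instead of $2d^2$, and 49 instead of 17 for $d=3$. Table II lists the resources of our cycles.

**Table II.** Resources per cycle. The gates that join wires of different code qubits number $3(d-1)^2+2(d-1)$ in each of our cycles. The rest are copy and teleportation gates.

| Cycle | Transmons | Two-qubit gates | Gate layers | Readout steps | Full distance against |
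|---|---|---|---|---|---|
| Standard, fully parallel | $2d^2-1$ | $4d^2-4d$ | 4 | 1 | faults without leakage |
| Four-round | $2d^2$ | $7d^2-4d+1$ | 12 | 4 | all events |
| Table I | 17 | 40 | 12 | 4 | all events |
| Two-round | $2d^2$ | $5d^2-4d+1$ | 10 | 2 | non-multiplying events |
| Single-readout | $5d^2-4d$ | $7d^2-8d+1$ | 6 | 1 | all events |
| Four-round with teleportation | $2d^2+2d$ | $9d^2-4d+1$ | 16 | 6 | all events |

The gain is in the number of correctable faults, which controls performance at low error rates. We have not shown a lower logical error than Refs. [1,3] at present hardware parameters. With the gate and readout times of Ref. [1], Table I takes about 2.8 µs before single-qubit gates and resets, compared with their 1.1 µs cycle. It requires a reset that removes leakage, which that experiment did not use, and we have not checked its simultaneous gates for frequency collisions.

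The constant in Eq. (3) is loose and is not an estimate of the practical threshold. Where gates on leaked qubits are simply skipped, the circuit of Ref. [10] is faster. Simulations and experiments are needed to find the leakage rates at which the longer cycles pay off.

## Methods

### Fault model

A transmon has state space $\mathbb C^2\oplus L$, where $L$ holds finitely many leakage levels. The operations are resets, single-qubit Clifford gates, idle steps, CNOT gates and readouts. A CNOT may be built from a CZ gate and Hadamard gates.

Operations that lie in an event are *corrupted*. They act arbitrarily on their transmons and on an environment shared by all events, and a corrupted readout may report anything. Every gate, idle step or readout that receives leaked input counts as corrupted. All other operations are ideal. An ideal reset accepts any input, so a failed reset starts a new event. Crosstalk to operations outside a cone also counts as a further event.

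The memory starts in a code state. It ends with an ideal step that flags and resets leaked code qubits and measures all stabilizers. These last flags are assigned to cycle $n$. The product-state preparation and transversal readout of Ref. [1] are treated in the same way. They supply the first and last stabilizer values of one type, and their faults are errors on single code qubits.

### Variants of the four-round cycle

*Resetting all 17 transmons.* Without the optional moves in Table I, nine transmons are read out only at the end, and we take $\tau=n$. Each move is a one-bit teleportation of an idle code qubit onto an idle ring transmon. In the next round, the copy gate returns the code qubit to its reset home transmon. A fifth short round that moves code qubit 5 to Z2 completes a cycle of 49 gates in which every transmon is reset.

*Single readout.* Place code qubit $(r,c)$ at the lattice point $r(-1,2)+c(2,1)$. These points $(x_1,x_2)$ satisfy $x_1-2x_2\equiv0 \pmod 5$. Their four neighbors have the four nonzero residues, so no neighbor is shared. The plaquette with corners $P$, $P+(2,1)$, $P+(1,3)$, $P+(-1,2)$ uses the respective neighbors $P+(0,1)$, $P+(1,1)$, $P+(1,2)$, $P+(0,2)$, which form a unit square. Every copy thus has its own transmon. We apply the four copy layers first and then process all copies together.

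*Teleportation.* Add two spare rows above the $2d\times d$ lattice. After a cycle, the code qubits occupy rows $2,3,6,7,\dots,2d$, so each one with odd $r$ has two vacant transmons directly above it. Prepare a Bell pair on these and teleport the code qubit to the upper one, using two CNOT gates in total. Each code qubit with even $r$ now has two vacancies above it and is teleported likewise. The patch has moved up by two rows. After the next cycle, move it back in the opposite order.

The output wire of a teleportation is not in the cone of its input. Every cone therefore lies within two consecutive cycles.

## Supplementary Information

### Appendix A: Error propagation in the stabilizer circuit

Take the code qubits in a basis state $|z\rangle$. After the three gate layers, the copies $u,u',v,v'$ hold

$$z_u,\qquad z_{u'},\qquad z_u\oplus z_v,\qquad z_u\oplus z_v\oplus z_{u'}\oplus z_{v'}.$$

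An X readout of a bit $y$ with outcome $\alpha$ contributes the amplitude $(-1)^{\alpha y}/\sqrt2$, and the Z readout fixes the total parity. This proves Eq. (1). In the same way, a weight-two circuit gives $2^{-1/2}Z_u^\alpha\Pi_f^s$ and a lone copy gives $2^{-1/2}Z_u^\alpha$. Below, all stabilizer outcomes are corrected for earlier recorded byproducts.

We define the *local errors* of code qubit $j$ as

1. a Pauli error on $j$ between stabilizer measurements;
2. a wrong recorded outcome of a stabilizer containing $j$;
3. a *hook*, which is $ZZ$ on the half containing $j$ of a Z stabilizer, or $XX$ on the half containing $j$ of an X stabilizer, occurring between stabilizer measurements.

**Lemma 1.** *In the four-round cycle and its variants, let an event lie in the cone of an operation that acts on a wire of $j$. Any Pauli faults and readout flips in the event are equivalent to a product of local errors of $j$ in the cycles that the event meets.*

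We take $j$ as the owner of the event.

*Proof.* The only gates that join wires of different code qubits act on copies, which are then read out. The cone therefore consists of operations on wires of $j$ alone and operations on the copies for stabilizers containing $j$. The effects of Pauli faults in a Clifford circuit multiply, so we may treat one fault at a time.

A fault on the code qubit, on a fresh transmon or at a copy gate propagates to a Pauli on $j$ and a Pauli on its copy. A fault in a move or teleportation leaves a Pauli on $j$, either directly or through a wrong byproduct. A Pauli on a copy can only flip readouts in its cone. It remains to examine these flips, and by symmetry we consider a Z stabilizer.

If $j\in\{u,v\}$, the cone does not contain the readout of $u'$. By Eq. (1), flipping $\alpha$ leaves the error $Z_u$, flipping $\beta$ leaves $Z_uZ_v$, and flipping $s$ gives a wrong outcome. Each is a product of local errors of $j$.

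If $j\in\{u',v'\}$, the cone does not contain the readout of $u$. Flipping $\alpha'$ leaves $Z_{u'}$, and flipping $s$ gives a wrong outcome. Flipping $\beta$ leaves $Z_uZ_v\Pi_f^s=\pm Z_{u'}Z_{v'}\Pi_f^s$, which is a hook of $j$.

For weight two and for lone copies, the possible flips are a subset of those in the first case. ∎

### Appendix B: The two-round cycle

The fresh transmons start in a state proportional to $\prod_f\Pi_f^0|0\cdots0\rangle$, where $f$ runs over the prepared X stabilizers. These transmons are the targets of the copy gates, so the projectors commute with those gates. Up to normalization, a round therefore equals a Z round of Appendix A followed by $\prod_f\Pi_f^0$ on the code qubits.

Let $B$ be the recorded byproduct of that Z round. Then $\Pi_f^0B=B\,\Pi_f^{s_f}$, where $s_f=1$ exactly when $B$ anticommutes with $S_f$. The round thus measures its Z stabilizers and then its X stabilizers, the latter with outcomes $s_f$.

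**Lemma 2.** *Every non-multiplying event in the two-round cycle has an owner for which the conclusion of Lemma 1 holds.*

*Proof.* Cat states are prepared only on freshly reset wires, so a cone that starts outside a preparation never enters one. For such a cone the proof of Lemma 1 applies. If the true byproduct is $BE$ instead of the recorded $B$, then $\Pi_f^0BE=B\,\Pi_f^{s_f}E$. The error $E$ simply occurs between the Z and X measurements.

Now let the path start in the preparation for $f$. If it stops early, extend it along its last wire. It leaves the preparation through the copy gate of a single code qubit $j$, which we take as the owner. From that gate on, the previous paragraph applies.

Propagate the earlier faults to the end of the preparation. Their Z part at most changes the sign of the cat state. This replaces $\Pi_f^0$ by $\Pi_f^1$ and is a wrong outcome of $f$.

Their X part commutes with the copy gates and appears on the code qubits. A fault on $v$ or $v'$ before the last preparation layer contributes X on a union of halves. Modulo $S_f$, this is trivial or a hook of $j$. Every other preparation operation on the path acts within the half containing $j$, so it contributes a product of $X_j$ and that hook. ∎

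### Appendix C: Reduction of leakage to Pauli faults

We use the standard linearity argument, applied to leakage in Ref. [13]. The Pauli envelope of Ref. [10] plays a similar role for skipped gates.

Fix the corrupted operations and purify all noise. Embed each transmon in $\mathbb C^2\otimes(\mathbb C|\varnothing\rangle\oplus L)$ by sending a qubit state $|\psi\rangle$ to $|\psi\rangle|\varnothing\rangle$ and a leaked state $|l\rangle$ to $|0\rangle|l\rangle$. Count the second factor as part of the environment. Uncorrupted operations then act ideally on the first factor.

A corrupted gate or reset is the ideal one followed by an operator on its qubits and the environment. A corrupted readout is such an operator followed by an ideal readout, with any flag stored in the environment. Expand each of these operators in the Pauli basis. For a record $y$ of outcomes and flags, the output is

$$\sum_Q K_Q(y)|\psi\rangle\otimes|e_{Q,y}\rangle .$$

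Here $Q$ runs over Pauli faults on the corrupted operations, and $K_Q(y)$ is the operator of the qubit circuit with faults $Q$. The vectors $|e_{Q,y}\rangle$ do not depend on the code state $|\psi\rangle$.

Suppose that the recovery $R(y)$ satisfies $R(y)K_Q(y)|\psi\rangle=c_{Q,y}|\psi\rangle$ for every $Q$ and every code state. The recovered state is then $|\psi\rangle\otimes\sum_Qc_{Q,y}|e_{Q,y}\rangle$, and recovery is exact. By Lemmas 1 and 2, it therefore suffices to correct all products of local errors of the owners.

### Appendix D: Decoding and proof of Result 1

We treat X errors. The argument for Z errors exchanges rows with columns and X with Z.

For a Z stabilizer $f$, let $s_m^f$ be its outcome in cycle $m$. Set $s_0^f=0$ and let $s_{n+1}^f$ be the final outcome. The syndrome elements are $\sigma_m^f=s_m^f\oplus s_{m-1}^f$ for $1\le m\le n+1$. Each is a vertex, with *height* $a$ if $f=(a,b)$. We add a top vertex of height 0 and a bottom vertex of height $d$.

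Code qubit $(r,c)$ lies in exactly one Z stabilizer in each of the plaquette rows $r-1$ and $r$, except that rows 0 and $d$ have none. An X error on it flips one syndrome element of each such stabilizer. We say that it also flips the top vertex if $r=1$ and the bottom vertex if $r=d$. It then always flips two vertices, of heights $r-1$ and $r$. The top vertex is flipped an odd number of times exactly when the total error anticommutes with $Z_{\rm L}$.

We add one vertex for each hub $(j,m)$, with $j=(r,c)$ and $1\le m\le n$. We join it

- to every existing $\sigma_{m'}^f$ for which $m-\tau+1\le m'\le m+1$ and $f$ contains $(r,c-1)$, $(r,c)$ or $(r,c+1)$;
- to the top vertex if $r=1$, and to the bottom vertex if $r=d$.

There are no other edges. Edges have weight $w=0$ at flagged hubs and $w=1$ elsewhere.

All neighbors of a hub have height $r-1$ or $r$. Every local error of $j$ in the cycles of that hub flips an even number of these neighbors and no other vertex. For $X_j$ this was shown above. An X hook consists of two such errors in row $r$, a wrong Z-stabilizer outcome flips two consecutive elements of one stabilizer, and the remaining local errors flip nothing.

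Call an edge set *admissible* if its degree is even at every hub and has parity $\sigma_m^f$ at every syndrome vertex. The decoder finds an admissible set $C$ of minimum weight. After merging the two boundary vertices, this is a minimum $T$-join problem, which perfect matching solves in polynomial time [20]. The decoder predicts a flip of $Z_{\rm L}$ if $C$ has odd degree at the top vertex. Zero weights for flagged locations follow the treatment of erasures in Ref. [19].

Let $A$ contain the edges from each hub to the vertices flipped an odd number of times by its assigned events. Then $A$ is admissible, and its parity at the top vertex is the true logical flip.

Suppose that the prediction is wrong. The symmetric difference $A\oplus C$ has odd degree at the top vertex and even degree at all hubs and syndrome vertices. It therefore contains a simple path $\Gamma$ from top to bottom. Let $\Gamma$ pass through $k$ hubs, of which $\ell'$ are flagged and $t'$ are bad. Passing through a hub changes the height by at most one, so $k\ge d$.

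The set $C\oplus\Gamma$ is admissible, so minimality gives $w(\Gamma\cap C)\le w(\Gamma\setminus C)$. The edges of $\Gamma\setminus C$ lie in $A$, whose edges of nonzero weight all meet bad hubs. A simple path uses only two edges at each hub it visits, however many vertices the events there have flipped. Hence

$$2(k-\ell')=w(\Gamma)\le2\,w(\Gamma\setminus C)\le4t',$$

and so

$$\ell'+2t'\ge k\ge d.\tag{4}$$

Since $\ell'\le\ell$ and $t'\le t$, this contradicts Eq. (2).

Both predictions are therefore correct. The recovery undoes the byproducts and applies a Pauli with the final syndrome and the predicted commutation with $Z_{\rm L}$ and $X_{\rm L}$. Its product with the true error is a stabilizer up to a phase. Appendix C completes the proof. ∎

### Appendix E: Logical error probability

We count paths as in Ref. [2]. By Eq. (4), a failure requires a sequence of $k\ge d$ distinct hubs, of which some number $i$ are flagged and at least $(k-i)/2$ are bad. This condition does not depend on the Pauli term $Q$. For a fixed sequence, its probability is at most

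$$\sum_{i=0}^k\binom ki q^i\,2^{k-i}p^{(k-i)/2}=(q+2\sqrt p)^k .$$

The first hub lies in row 1, which leaves $nd$ choices. Consecutive hubs share a syndrome vertex, so they differ by at most 1 in $r$, 3 in $c$ and $\tau$ in $m$. Each step has at most $\Delta=21(2\tau+1)$ choices. Summing over $k$ and over both error types gives

$$E_{\rm L}\le\frac{2nd}{\Delta}\sum_{k\ge d}x^k,$$

which implies Eq. (3). ∎

For the threshold statement, take the cycle with teleportation and ignore flags. Let each operation independently start an event with probability $\epsilon$. At most a constant number $N$ of operations act on the wires of one code qubit per cycle. Fix an owner $j$ for each operation, and assign an event started in cycle $m$ to the hub $(j,\min(m+1,n))$. Different hubs depend on disjoint sets of operations, so Result 2 applies with $\tau=2$, $q=0$ and $p=2N\epsilon$. The logical error decays exponentially in $d$ whenever $210\sqrt{2N\epsilon}<1$.

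### Appendix F: Necessity of causal separation

We first show that any two code qubits lie on a logical operator of weight $d$. A string of Z operators with one qubit in each column is logical if consecutive qubits share an X stabilizer. Horizontal steps always satisfy this. A diagonal step does so when it crosses an X plaquette. All plaquettes along a diagonal have the same type, and one horizontal step switches that type.

Let the two qubits be separated by $\delta r$ rows and $\delta c$ columns.

- If $|\delta r|<|\delta c|$, take one horizontal step if needed to reach an X diagonal. Then take $|\delta r|$ diagonal steps, and extend horizontally to both boundaries.
- If $|\delta r|>|\delta c|$, use the analogous X string.
- If $|\delta r|=|\delta c|$, the diagonal between the qubits crosses plaquettes of one type and extends to a string of the other type.

Under the hypothesis of Result 3, one event can apply two factors of such a logical operator $O$, and $d-2$ further events apply the rest. Split these $d-1$ events into two sets of size $(d-1)/2$. The first set acting on $|\psi\rangle$ and the second acting on $O|\psi\rangle$ produce the same state up to a phase. The earlier record of a quantum memory is independent of the logical state. No decoder can therefore distinguish the two cases, and it fails in at least one. ∎
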